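\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\para}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.}\ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[A product formula on split intervals]{A product formula for the
cyclotomic $q$-Schur algebras on split intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawada proved that a decomposition number $[W^\lambda:L^\mu]$ of the
cyclotomic $q$-Schur algebra factorizes when the components of $\lambda$ and
$\mu$ have equal sizes. We ask only that the interval between $\mu$ and
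$\lambda$ be the direct product of its traces on some set of nodes and on the
complement. The two sets may share components and residues, and the nodes of
each may travel across the other. If the quantum characteristic $e$ exceeds
$|\lambda\setminus\mu|$, every such splitting of the linkage interval gives a
product formula. For arbitrary $e\ge2$ the same holds for the residue dominance
interval under one local condition, which is automatic when no component is
shared. The results hold over any field, and extend to graded decomposition
numbers and extension groups.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\mathcal S$ be the cyclotomic $q$-Schur algebra \cite{DJM} of type
$G(r,1,n)$ over a field $F$, with parameters $q,Q_1,\dots,Q_r$ and quadratic
relation $(T_i-q)(T_i+q^{-1})=0$. Its Weyl modules $W^\lambda$ and simple
modules $L^\lambda$ are indexed by the $r$-partitions of $n$. We assume that
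$q^2$ has order $e\in\{2,3,\dots,\infty\}$ and that $Q_k=q^{2s_k}$ with
$s_k\in\Z$. Arbitrary non-zero $Q_k$ reduce to this case by \cite{DM}.

Sawada \cite{Sa} showed, for distinct $Q_k$, that
\begin{equation}\label{eq:sawada}
[W^\lambda:L^\mu]=\prod_{k=1}^r[W^{\lambda^{(k)}}:L^{\mu^{(k)}}]
\qquad\text{if }|\lambda^{(k)}|=|\mu^{(k)}|\text{ for all }k .
\end{equation}
Shoji and Wada \cite{SW} removed the condition on the parameters and allowed
groups of consecutive components, and Wada \cite{Wa} treated the Jantzen
filtration. The closest work to ours is that of Bowman and Speyer. In
\cite{BS2} they obtain a product formula from a diagonal cut which no node
crosses, extending the row removal theorems of James \cite{J} and Donkin
\cite{D1}. In \cite{BS1} they obtain one when the nodes that move have pairwise
non-adjacent residues. In all these theorems the factors are kept apart, either
by position or by residue.

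The purpose of this paper is to dispense with such a separation. We regard
multipartitions as sets of nodes, and use two partial orders, defined in
\ref{p:orders}: the dominance order $\succeq$ taken residue by residue, and the
linkage order generated by moves of rim hooks. Let $\Gamma$ be the interval from
$\mu$ to $\lambda$ in one of them, and let $X$ be any set of nodes. We say that
$\Gamma$ \emph{splits along} $X$ if
\par\medskip\noindent
(S)\quad $(\gamma\cap X)\cup(\gamma'\setminus X)\in\Gamma$ for all
$\gamma,\gamma'\in\Gamma$.
\par\medskip\noindent
For $\gamma\in\Gamma$ put $\gamma_1=(\gamma\cap X)\cup(\mu\setminus X)$ and
$\gamma_2=(\mu\cap X)\cup(\gamma\setminus X)$. The formula in question is
\begin{equation}\label{eq:main}
[W^\gamma:L^{\gamma'}]=[W^{\gamma_1}:L^{\gamma'_1}]\,
[W^{\gamma_2}:L^{\gamma'_2}]\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}

Suppose first that $|\lambda\setminus\mu|<e$, as is always the case if $e>n$ or
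if $q$ is not a root of unity. We prove \eqref{eq:main} whenever the linkage
interval splits, with no further hypothesis. For arbitrary $e$ we prove
\eqref{eq:main} whenever the dominance interval splits and
\par\medskip\noindent
(N)\quad within any one component, a variable node in $X$ and a variable node
outside $X$ are separated by a diagonal which is neither variable nor saturated.
\par\medskip\noindent
Here a node is \emph{variable} if it belongs to some but not all members of
$\Gamma$, and a diagonal is variable if it contains such a node. A diagonal is
saturated, roughly, if nodes of all $e$ residues have to pass it; see
\ref{p:orders}. Condition (N) is empty if $X$ is a union of components,
consecutive or not. Under our assumptions on the parameters, the theorem
contains \eqref{eq:sawada}, and it covers the factorizations of
\cite{SW,BS1,BS2} for cyclotomic $q$-Schur algebras. An example to which none of
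them applies is given in \ref{p:example}. We have not been able to decide whether
(N) can be dropped in general.

We work with Webster's diagrammatic presentation of $\mathcal S$, as Bowman and
Speyer do. In their setting the strands of different factors do not interact. In
ours they do, and the main task is to show that the interactions cancel. For this
we use a seminormal form, in the spirit of those of Hu--Mathas \cite{HM} and
Evseev--Mathas \cite{EM} for KLR algebras.

Section 1 fixes the combinatorics and recalls Webster's theorem. Section 2
constructs the seminormal form. In Section 3 we break a tableau into steps, and
deduce that tableaux respect a splitting. Section 4 proves the cancellation. In
Section 5 we obtain \eqref{eq:main} from a tensor decomposition of the
subquotient algebra attached to $\Gamma$.

\section*{Table of contents}
0. Introduction\par
1. Preliminaries on multipartitions and diagrammatic algebras\par
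2. A seminormal form\par
3. A relationship between tableaux and splittings\par
4. The interaction between the two sides\par
5. A product formula for decomposition numbers

\section{Preliminaries on multipartitions and diagrammatic algebras}

\para
If $e=\infty$, we replace $e$ by a sufficiently large integer. This changes none
of the orders, tableaux or algebras defined below. Choose integers
$\theta_k\equiv-s_k\pmod e$ with $\theta_{k+1}-\theta_k>10(n+e)$. The node
$A=(i,j,k)$, in row $i$ and column $j$ of component $k$, has \emph{position}
$x(A)=\theta_k+i-j$ and residue $s_k+j-i\equiv-x(A)\pmod e$. Positions increase
from left to right. We order the nodes of a component by the product order on
$(i,j)$. Nodes whose positions differ by at most $1$ are comparable.

The integers within $2n+e$ of $\theta_k$ are called the \emph{diagonals} of
component $k$, and the half-integers between them its \emph{cells}. A cell $y$
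\emph{borders} the diagonals $y\pm\frac12$. For a function $f$ on $\Z$ put
$\partial f(y)=f(y+\frac12)-f(y-\frac12)$. Let $n_\gamma(x)$ be the number of
nodes of $\gamma$ at position $x$. For a cell $y$ of component $k$ set
\[
b_\gamma(y)=\begin{cases}\partial n_\gamma(y)&\text{if }y<\theta_k,\\
\partial n_\gamma(y)+1&\text{if }y>\theta_k.\end{cases}
\]
This is the usual sequence of beads ($1$) and gaps ($0$). For cells $u<v$ of one
component, a rim hook on the diagonals between $u$ and $v$ can be removed from
$\gamma$ if and only if $(b_\gamma(u),b_\gamma(v))=(1,0)$. One can be added if
and only if this pair is $(0,1)$.

\para\label{p:orders}
For $r$-partitions $\gamma,\gamma'$ of $n$ define the \emph{flux}
\[
h_{\gamma\gamma'}(x)=\sum_{j\ge0}(n_\gamma-n_{\gamma'})(x-je),
\]
and write $\gamma\succeq\gamma'$ if $h_{\gamma\gamma'}\ge0$. This is the
\emph{dominance order} of \cite{W2}. If
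$\lambda\succeq\gamma\succeq\gamma'\succeq\mu$, then
$h_{\gamma\gamma'}\le h_{\lambda\mu}$. We call $\gamma\to\gamma'$ a \emph{move}
if $\gamma\succeq\gamma'$ and both $\gamma\setminus\gamma'$ and
$\gamma'\setminus\gamma$ are rim hooks. The moves generate the \emph{linkage
order} (compare the sum formula of \cite{JM}). Thus a linkage interval is
contained in the corresponding dominance interval.

Given $\lambda\succeq\mu$, a diagonal is \emph{saturated} if it lies in
$[a,a+2e-1]$ for some $a$ such that $h_{\lambda\mu}>0$ on $[a,a+e-1]$. This
forces $\lambda\setminus\mu$ to contain nodes of every residue. In particular, no
diagonal is saturated if $|\lambda\setminus\mu|<e$.

\para\label{p:tableaux}
A \emph{loading} is a set of $n$ real points, each carrying a residue. A
\emph{tableau} of shape $\gamma$ on a loading is a residue preserving bijection
$T$ from $\gamma$ to the loading such that $T(A)-x(A)$ is positive and strictly
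increasing along rows and down columns. Fix a small $\epsilon>0$. The loading
$\mathbf i_\gamma$ consists of the points $x(A)+(i+j)\epsilon$ for
$A=(i,j,k)\in\gamma$.

Let $\cT(\gamma,\gamma')$ be the set of tableaux of shape $\gamma$ on
$\mathbf i_{\gamma'}$. We view them as bijections $T:\gamma\to\gamma'$. With
$D(A)=x(TA)-x(A)$, the conditions say that $D(A)\in e\Z_{\ge0}$ and that, for
adjacent nodes $A<A'$,
\begin{equation}\label{eq:tab}
D(A)\le D(A'),\qquad\text{and}\qquad TA<TA'\ \text{ if }\ D(A)=D(A').
\end{equation}
So $\cT(\gamma,\gamma')\ne\emptyset$ implies $\gamma\succeq\gamma'$. The nodes
with $D=0$ on a diagonal form an initial segment, on which $T$ preserves the
order. Hence the point of $TA$ is never to the left of the point of $A$.

\para
A \emph{diagram} consists of $n$ strands running upwards from one loading to
another. Each strand has a residue, may carry dots, and has a \emph{ghost} one
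unit to its right. There is a vertical red line at each $\theta_k$. Diagrams are
taken in general position. Let $\cO=\Z[\hbar,z_1,\dots,z_r]$, with the variables
in degree $2$. Attach a variable $t_a$ to each strand $a$. Diagrams then act on
polynomials over $\cO$ as follows.
\begin{itemize}
\item A dot on $a$ multiplies by $t_a$.
\item A crossing of two strands of equal residue acts by the divided difference.
\item When a strand $a$ of residue $m$ passes from the left to the right of the
ghost of a strand $a'$ of residue $m+1$, we multiply by $t_{a'}-t_a-\hbar$.
\item When a strand $a$ of residue $s_k$ passes from the left to the right of
the $k$-th red line, we multiply by $t_a-z_k$.
\end{itemize}
All other crossings act trivially.

Webster's graded algebra $\cA$ is spanned over $\cO$ by the diagrams between the
loadings $\mathbf i_\gamma$, modulo the relations of \cite{W1,W2,W3} (up to
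conventions of sign and direction). We use only the following description of
them. The local relations hold for the above operators, and each concerns either
a dot and a crossing, or a small region where at most three lines meet. In
addition, a diagram is zero if at some height a gap wider than $1$ has strands on
its left and all red lines on its right. Let $*$ be reflection in a horizontal
line, and $1_\gamma$ the idempotent of $\mathbf i_\gamma$. Put
$\cA^F=\cA\otimes_\cO F$, where $\hbar,z_k\mapsto0$.

For $T\in\cT(\gamma,\gamma')$ let $C_T$ be any diagram without dots which joins
each $A$ to $TA$ and in which no two lines cross twice.

\begin{thm}[Webster]\label{thm:webster}
The elements $C_SC_T^*$, with $S$ and $T$ of the same shape, form a graded
cellular basis of $\cA^F$. The algebra $\cA^F$ is Morita equivalent to
$\mathcal S$, and its cell module of shape $\gamma$ corresponds to $W^\gamma$.
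\end{thm}

For the basis, which exists over every field, see \cite{W2} and \cite{B}. For the
equivalence see \cite[Theorem 3.9]{W1} and \cite{W3}. We write
$d_{\gamma\gamma'}(v)$ for the graded decomposition numbers of $\cA^F$, so that
$d_{\gamma\gamma'}(1)=[W^\gamma:L^{\gamma'}]$.

\section{A seminormal form}

\para\label{p:states}
Let $\K$ be the field of fractions of $\cO$. For a diagonal or cell $x$ of
component $k$ put $\zeta(x)=z_k+(\theta_k-x)\hbar$, and for a node put
$c(A)=\zeta(x(A))$.

A \emph{state} of shape $\gamma$ of a diagram labels the strands at each height
by the nodes of $\gamma$, so that the labelling is a tableau at every height.
Labels follow their strands, except that at a crossing of two strands of equal
residue they may either go across or turn back. In both cases such a crossing has
weight $(c(A)-c(B))^{-1}$, where $A$ enters from the left and $B$ from the right.
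The weight of a dot or of any other crossing is the multiplier listed above, with
$t_a$ replaced by the value of $c$ on the label of $a$. The weight of a state is
the product of these weights.

Let $V(\gamma)$ be the $\K$-space with basis $v_S$, for
$S\in\bigcup_{\gamma'}\cT(\gamma,\gamma')$. A diagram acts on it by the matrix
whose $(S',S)$ entry is the sum of the weights of the states from $S$ to $S'$.

\begin{lem}\label{lem:seminormal}
This defines an action of $\cA$. The elements $C_SC_T^*$ form an $\cO$-basis of
$\cA$, and $\cA\otimes_\cO\K=\bigoplus_\gamma\End V(\gamma)$.
\end{lem}

\begin{proof}
Let $A<A'$ be nodes on one diagonal. In any tableau, the ghost of the node to the
right of $A$ lies between the strands of $A$ and $A'$, and the strand of the node
below $A$ lies between their ghosts. So $A$ and $A'$ never meet at a crossing,
nor do they both take part in a local relation. Thus no denominator vanishes.

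If we sum over all labellings of a local relation, tableaux or not, we obtain the
coefficients of the polynomial operators evaluated at the $c(A)$, and the
relation holds. Suppose that a labelling starts and ends at tableaux but violates
a defining inequality on the way. Then the corresponding ghost or red line is
crossed in both directions, and one of these crossings has weight $0$. So the
local relations hold for sums over states. The remaining relation holds because
the loadings it kills carry no tableaux.

The dots act diagonally, and their eigenvalues distinguish all tableaux, of all
shapes, on a given loading. The straight line diagram joining two tableaux of the
same shape has just one state between them, the one in which no label turns back.
Its weight is non-zero, since no defining inequality is reversed. Hence the
$V(\gamma)$ are absolutely simple and pairwise non-isomorphic. The $C_SC_T^*$
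span $\cA$, by Theorem \ref{thm:webster} for the prime fields and the graded
Nakayama lemma. Their number is $\sum_\gamma(\dim V(\gamma))^2$, and the lemma
follows.
\end{proof}

\para\label{p:subquotient}
Call a set $\Gamma$ \emph{convex} if it is convex for the order generated by the
relations $\cT(\gamma,\gamma')\neq\emptyset$. Put
$1_\Gamma=\sum_{\gamma\in\Gamma}1_\gamma$, and let $\cA_\Gamma$ be the image of
$1_\Gamma\cA1_\Gamma$ in $\bigoplus_{\gamma\in\Gamma}\End(1_\Gamma V(\gamma))$.
A basis element of $1_\Gamma\cA1_\Gamma$ whose shape is not in $\Gamma$ maps to
zero, by convexity. By counting dimensions, the others map to a basis.

So $\cA_\Gamma\otimes_\cO F$ is the usual subquotient of the quasi-hereditary
algebra $\cA^F$ attached to $\Gamma$. For $\gamma,\gamma'\in\Gamma$, it computes
$d_{\gamma\gamma'}(v)$, $\Ext^\bullet(W^{\gamma'},W^\gamma)$ and
$\Ext^\bullet(W^{\gamma'},L^\gamma)$; see \cite[Appendix]{D2} and
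\cite[\S2]{BS2}.

\section{A relationship between tableaux and splittings}

\para
Let $T\in\cT(\gamma,\gamma')$. A node $A$ \emph{travels} if $D(A)>0$, and then
the diagonal $x(TA)$ \emph{receives}. A \emph{run} of $T$ is a maximal interval
of receiving diagonals. A tableau with a single run is called a \emph{step}.

\begin{lem}\label{lem:steps}
Let $Z_1,\dots,Z_m$ be the runs of $T$, listed from right to left. There are
$r$-partitions $\gamma=\sigma_0,\sigma_1,\dots,\sigma_m=\gamma'$ and steps
$T_j\in\cT(\sigma_{j-1},\sigma_j)$ such that $T_j$ agrees with $T$ on the nodes
sent into $Z_j$ and fixes all other nodes. If the $C_{T_j}$ are drawn with
straight lines, we may take $C_T=C_{T_m}\cdots C_{T_1}$.
\end{lem}

\begin{proof}
Let $U$ be the set of nodes travelling into $Z_1\cup\dots\cup Z_j$. If $A\in U$
and $A'>A$ is an adjacent node of $\gamma$, then $A'$ travels and
$x(TA')\ge x(TA)-1$, so $A'\in U$. Thus $\gamma\setminus U$ is a multipartition.
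Put $x_0=\min Z_j-1$. This diagonal does not receive, and every travelling node
at a position $\ge x_0$ lies in $U$. So $\gamma\setminus U$ and $\gamma'$ agree
on $x_0$. Define $\sigma_j$ to equal $\gamma\setminus U$ at positions $\le x_0$
and $\gamma'$ at positions $\ge x_0$.

The nodes which travel under $T_j$ form an upper set of $\sigma_{j-1}$, by the
same argument. Also, $T$ fixes every non-travelling node on a diagonal that does
not receive. Hence \eqref{eq:tab} for $T_j$ follows from \eqref{eq:tab} for $T$.

Each strand of the product moves in at most one factor, and then to the right.
A strand which has reached $Z_j$ is at least two diagonals to the right of the
whole path of any strand that moves later. So no two lines cross twice.
\end{proof}

For a step from $\sigma$ to $\sigma'$ with run $Z$, we call
$s=n_\sigma-n_{\sigma'}$ its \emph{loss}. To the left of $Z$ it counts travelling
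nodes, so $s\ge0$ there. The \emph{sources} of the step are the maximal intervals
to the left of $Z$ on which $s>0$. The step is \emph{short} if $|Z|<e$. In that
case no node travels out of $Z$, so $s<0$ on $Z$, and the travelling nodes on a
source $J$ are all translated by the same amount $d_J$. If the step is not short
and $\lambda\succeq\sigma\succeq\sigma'\succeq\mu$, then $h_{\lambda\mu}>0$ on
$Z-e$. Therefore
\begin{equation}\label{eq:long}
Z\text{ and the }e\text{ diagonals preceding it are saturated.}
\end{equation}

\begin{lem}\label{lem:chain}
For a short step, $\sigma'$ is reached from $\sigma$ by a sequence of moves, each
of which translates a rim hook lying over a source $J$ by $d_J$.
\end{lem}

\begin{proof}
Let $f_J$ be the translate of $s|_J$ by $d_J$, and $f=\sum_Jf_J=-s|_Z$. If
$\partial f(y)>0$ then $b_\sigma(y)=0$, and if $\partial f(y)<0$ then
$b_\sigma(y)=1$. Choose the largest cell $u$ such that $b_\sigma(u)=0$ and
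$\partial f_J(u)=1$ for some $J$. The first cell at which $f$ increases is a
candidate. Let $v>u$ be the first cell with $\partial f_J(v)=-1$.

If $b_\sigma(v)=0$, then $\partial f(v)\ge0$, so $\partial f_{J'}(v)=1$ for some
$J'$, against the choice of $u$. Hence $b_\sigma(v)=1$. Also $b_\sigma(u-d_J)=1$
and $b_\sigma(v-d_J)=0$. So we can move a rim hook from $(u-d_J,v-d_J)$ to
$(u,v)$. This lowers $f_J$ by $1$ on $(u,v)$, where it is positive. Repeat the
argument with the new non-negative functions $f_J$ until all are zero.
\end{proof}

\para\label{p:setting}
From now on, $\Gamma$ satisfies (S) for a set $X$, and we are in one of the
following cases.
\par\medskip\noindent
(A)\quad $\Gamma$ is the dominance interval from $\mu$ to $\lambda$, and (N)
holds.
\par\smallskip\noindent
(B)\quad $\Gamma$ is the linkage interval from $\mu$ to $\lambda$, and no
diagonal is saturated.
\par\medskip\noindent
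In case (A), $\Gamma$ is clearly convex. In case (B), every step inside the
dominance interval is short by \eqref{eq:long}, so $\Gamma$ is convex by Lemmas
\ref{lem:steps} and \ref{lem:chain}.

A variable node in $X$ and one outside $X$ are incomparable. Otherwise (S) would
give a member of $\Gamma$ containing the larger but not the smaller. So their
diagonals are neither equal nor adjacent, and (N) holds in case (B) as well.

In each component, consider the maximal intervals of diagonals that are variable
or saturated. Let $Y_1$ be the union of those containing a variable node in $X$,
and $Y_2$ the union of those containing a variable node outside $X$. We call
$Y_1,Y_2$ the two \emph{sides}. By (N) they are disjoint, and no cell borders
both. All members of $\Gamma$ agree off $Y_1\cup Y_2$. By (S), their parts on the
two sides can be combined freely, and
\begin{equation}\label{eq:count}
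\text{all members of }\Gamma\text{ have the same number of nodes on }Y_j
\quad(j=1,2).
\end{equation}
For $\sigma,\tau\in\Gamma$, let $\sigma^\tau\in\Gamma$ agree with $\sigma$ on
$Y_1$ and with $\tau$ on $Y_2$.

\begin{prop}\label{prop:pure}
The run and the sources of a step between members of $\Gamma$ all lie on one
side. Every tableau between members of $\Gamma$ preserves each side and fixes the
remaining nodes. Consequently
\[
\cT(\gamma,\gamma')=\cT(\gamma_1,\gamma_1')\times\cT(\gamma_2,\gamma_2')
\qquad(\gamma,\gamma'\in\Gamma).
\]
\end{prop}

\begin{proof}
The run of a short step consists of variable diagonals. That of any other step
consists of saturated diagonals, and its last diagonal is variable. In both cases
the run lies on one side. The other side then gains no nodes, so by
\eqref{eq:count} it loses none. As sources are variable, this proves the first
assertion. The second follows from Lemma \ref{lem:steps} and convexity. The third
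follows because no condition \eqref{eq:tab} involves nodes of both sides.
\end{proof}

In particular the sets $\Gamma_j=\{\gamma_j\mid\gamma\in\Gamma\}$ are convex.

\section{The interaction between the two sides}

\para
Let $f,g$ be integer valued functions on the diagonals, such that no cell borders
both supports. Put
\[
\Phi(f,g)=\prod_{y\equiv y'\ (\mathrm{mod}\ e)}
\bigl(\zeta(y)-\zeta(y')\bigr)^{-\partial f(y)\,\partial g(y')}\in\K^\times ,
\]
the product being over pairs of cells. It is multiplicative in each variable. For
nodes $A,B$, write $\Phi(A,B)$ for its value on the characteristic functions of
their diagonals.

Let $A,B$ be nodes on different sides, and let $w(A,B)$ be the total weight
acquired when the label $A$ and its ghost pass from the left to the right of the
label $B$ and its ghost. Then
\begin{equation}\label{eq:round}
w(A,B)\,w(B,A)=\pm\Phi(A,B),
\end{equation}
with a sign depending only on the two residues. Indeed, up to such a sign, both
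sides have the factor $(c(A)-c(B))^{-2}$ if $x(B)\equiv x(A)$, the factor
$c(A)-c(B)\pm\hbar$ if $x(B)\equiv x(A)\mp1$, and no other factor.

The next lemma is the heart of the proof. It holds equally with the sides
exchanged.

\begin{lem}\label{lem:key}
Consider a step on side $1$ between $\sigma,\sigma'\in\Gamma$, with run $Z$ and
loss $s$. Let $J$ be a source and $f=s|_J$. For $\tau,\tau'\in\Gamma$, let $g$ be
the restriction of $n_\tau-n_{\tau'}$ to the diagonals of $Y_2$ between $J$ and
$Z$. Then $\Phi(f,g)=\Phi(g,f)=1$.
\end{lem}

\begin{proof}
In this proof, $y$ runs over the cells bordering $J$. Fix $d\in e\Z_{>0}$ such
that $\partial f(y_0)\,\partial g(y_0+d)\ne0$ for some $y_0$. We first claim that
\begin{equation}\label{eq:place}
d>|J|\qquad\text{and}\qquad\max J+d+1<\min Z .
\end{equation}
If the step is short, then $|J|\le|Z|<e$ and $d\le d_J-e$, which gives the claim.
If it is not short and $|J|<e$, then the $e$ diagonals preceding $Z$ lie in $Y_1$
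by \eqref{eq:long}. So $y_0+d<\min Z-e$, and the claim follows. If $|J|\ge e$,
the flux is positive from $\min J$ to $\min Z-1$, so all diagonals there are
saturated. By (N), $y_0+d$ then lies in a component strictly between those of $J$
and $Z$, and the claim follows from the choice of the $\theta_k$.

The cells $y+d$ lie in a single component, so $\zeta(y)-\zeta(y+d)$ does not
depend on $y$. Let $P$ be the set of $y$ such that $y+d$ borders $Y_2$. It is now
enough to show that
\begin{equation}\label{eq:goal}
\sum_{y\in P}\partial f(y)\,b_\tau(y+d)\quad\text{is independent of }
\tau\in\Gamma .
\end{equation}

\smallskip\noindent\emph{Case} (B).
By Lemma \ref{lem:chain}, $f$ is a sum of characteristic functions of intervals
$(u,v)$, one for each move $\rho\to\rho'$ out of $J$. Then
$\rho^\tau\to\rho'^\tau$ is a move in $\Gamma$. Suppose that $u$ or $v$ lies in
$P$, so that $(u+d,v+d)$ contains a diagonal outside $Y_1$.

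If a rim hook could be added to $\rho^\tau$ on $(u+d,v+d)$, we could make the
move in two stages, stopping there. If one could be removed there, we could first
move it to $Z$ and then replace it by the hook on $(u,v)$. Either way the
intermediate multipartition would lie in $\Gamma$ and violate \eqref{eq:count}.
So $b_{\rho^\tau}(u+d)=b_{\rho^\tau}(v+d)$ for every $\tau$. Since
$b_{\rho^\tau}(y+d)$ is independent of $\tau$ for $y\notin P$, we obtain
\eqref{eq:goal}.

\smallskip\noindent\emph{Case} (A).
Put
\[
b(y)=b_\sigma(y),\quad b'(y)=b_{\sigma'}(y),\quad
\beta(y)=b_{\sigma^\tau}(y+d),\quad\beta'(y)=b_{\sigma'^\tau}(y+d),
\]
and $\tilde s(x)=s(x+d)$. Then $b-b'=\partial f$ and
$\beta-\beta'=\partial\tilde s$. By \eqref{eq:place}, $\tilde s\ge0$ on $J$ and
on its two neighbouring diagonals. Call $x\in J$ \emph{free} if $x+d\notin Y_1$.
For free $x$ we have $\tilde s(x)=0$, and so
\begin{equation}\label{eq:sums}
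\begin{aligned}
\sum_{y<x}(\partial f-\partial\tilde s)(y)&=f(x)+\tilde s(\min J-1)>0,\\
\sum_{y>x}(\partial f-\partial\tilde s)(y)&=-f(x)-\tilde s(\max J+1)<0.
\end{aligned}
\end{equation}
As $\partial f-\partial\tilde s=(b-\beta)+(\beta'-b')$, there is a cell $u<x$
with $b>\beta$ or $\beta'>b'$, and a cell $v>x$ with $b<\beta$ or $\beta'<b'$.

There are no cells $u<x<v$ with $b(u)>\beta(u)$ and $b(v)<\beta(v)$. For
otherwise we could translate the rim hook of $\sigma^\tau$ on $(u,v)$ by $d$. By
\eqref{eq:place}, and since $s\ge1$ on $J$ and $s\ge0$ to the left of $Z$, the
flux of this move is at most $h_{\sigma\sigma'}$. The result would lie between
$\sigma'^\tau$ and $\sigma^\tau$, hence in $\Gamma$. It would violate
\eqref{eq:count}, because $x+d\notin Y_1$. Likewise there are no $u<x<v$ with
$\beta'(u)>b'(u)$ and $\beta'(v)<b'(v)$, since we could then translate the rim
hook of $\sigma'^\tau$ on $(u+d,v+d)$ by $-d$.

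So exactly one of the two strict inequalities occurs to the left of $x$. It is
the same one for all free $x$, as we see from the leftmost. Hence $\tau$ is of
one of the following two types, where the inequalities hold for every free $x$:
\[
\begin{array}{lll}
\text{type }0:&\beta'\le b'\text{ to the left of }x,&
\beta\le b\text{ to the right of }x;\\
\text{type }1:&\beta\ge b\text{ to the left of }x,&
\beta'\ge b'\text{ to the right of }x.
\end{array}
\]

Let $y\in P$, so that $\beta(y)=\beta'(y)=b_\tau(y+d)$. If $\partial f(y)=1$,
then $(b,b')(y)=(1,0)$ and $y+\frac12$ is free. If $\partial f(y)=-1$, then
$(b,b')(y)=(0,1)$ and $y-\frac12$ is free. In both cases the inequalities show
that $b_\tau(y+d)$ equals the type of $\tau$. Thus the sum in \eqref{eq:goal} is
the type of $\tau$ times $\sum_{y\in P}\partial f(y)$.

It remains to show that $\sum_{y\in P}\partial f(y)=0$ if both types occur. For
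$y\notin P$, the values $\beta(y),\beta'(y)$ do not depend on $\tau$, so both
sets of inequalities apply. Thus $\partial\tilde s(y)\ge\partial f(y)$ if $y$ is
to the left of a free diagonal, and $\partial\tilde s(y)\le\partial f(y)$ if $y$
is to the right of one. By \eqref{eq:sums}, some cell of $P$ lies to the left of
the first free diagonal. Every diagonal of $J$ bordered by a cell of $P$ is free,
so that cell is $\min J-\frac12$. Similarly $\max J+\frac12\in P$.

Therefore both ends of $J$ are free, and $\tilde s$ vanishes on the two
neighbours of $J$. It follows that $\partial f=\partial\tilde s$ off $P$, while
$\partial\tilde s=0$ on $P$. Hence
$\sum_{y\in P}\partial f(y)=\sum_y(\partial f-\partial\tilde s)(y)=0$.
\end{proof}

For a tableau $S=(S_1,S_2)$ between members of $\Gamma$, define
\[
\Pi_1(S)=\prod_{x(A)<x(SB)<x(SA)}\Phi(A,B),\qquad
\Pi_2(S)=\prod_{x(B)<x(SA)<x(SB)}\Phi(A,B).
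\]
Here $A$ runs over the nodes of the shape of $S$ on side $1$, and $B$ over those
on side $2$.

\begin{prop}\label{prop:cancel}
For $j=1,2$, the product $\Pi_j(S)$ depends only on $S_j$.
\end{prop}

\begin{proof}
Take $j=1$; the other case is the same. Break $S$ into steps. The runs and losses
of the steps on side $1$ are determined by $S_1$. We have
$\Pi_1(S)=\prod\Phi(s|_J,G)$, the product being over the steps
$\sigma\to\sigma'$ on side $1$, with loss $s$ and run $Z$, and over their sources
$J$. Here $G$ counts, at their original positions, the nodes $B$ on side $2$ with
$SB$ between $J$ and $Z$.

Steps are performed from right to left. So those $B$ which themselves lie between
$J$ and $Z$ are exactly the nodes of $\sigma'$ on that part of $Y_2$. By Lemma
\ref{lem:key}, their contribution is unchanged if $\sigma'$ is replaced by $\mu$.
It therefore depends only on $S_1$.

The other $B$ travel from a source $J'$ to a run $Z'$ of a step on side $2$, with
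loss $s'$ say, where $J'<J<Z'<Z$. Fix both steps and $J'$, and multiply over all
$J$. We obtain $\Phi(g,s'|_{J'})$, where $g$ is the restriction of
$n_\sigma-n_{\sigma'}$ to the diagonals between $J'$ and $Z'$. This equals $1$ by
Lemma \ref{lem:key} with the sides exchanged.
\end{proof}

\section{A product formula for decomposition numbers}

\begin{thm}\label{thm:main}
Suppose that $\Gamma$ splits along $X$, and that {\rm(A)} or {\rm(B)} of
\ref{p:setting} holds. Then there is an isomorphism of graded $\cO$-algebras
\[
\cA_\Gamma\simeq\cA_{\Gamma_1}\otimes_\cO\cA_{\Gamma_2}
\]
which sends $1_\gamma$ to $1_{\gamma_1}\otimes1_{\gamma_2}$. For every field $F$
and all $\gamma,\gamma'\in\Gamma$ we have
\[
d_{\gamma\gamma'}(v)=d_{\gamma_1\gamma_1'}(v)\,d_{\gamma_2\gamma_2'}(v).
\]
In particular \eqref{eq:main} holds. Moreover, for $M=W$ and for $M=L$,
\[
\Ext^\bullet_{\mathcal S}(W^{\gamma'},M^\gamma)\simeq
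\Ext^\bullet_{\mathcal S}(W^{\gamma_1'},M^{\gamma_1})\otimes
\Ext^\bullet_{\mathcal S}(W^{\gamma_2'},M^{\gamma_2}).
\]
\end{thm}

\begin{proof}
By Proposition \ref{prop:pure}, the tableau bases identify $1_\Gamma V(\gamma)$
with $1_{\Gamma_1}V(\gamma_1)\otimes1_{\Gamma_2}V(\gamma_2)$ as a vector space.
By \ref{p:subquotient} and Lemma \ref{lem:steps}, $\cA_\Gamma$ is generated by
the $1_\sigma$, the straight line diagrams of the steps in $\Gamma$, and their
reflections. In each of these diagrams all strands off one side are vertical, and
the strands that move all do so in the same direction.

Take such a diagram $C$ on side $1$, and a state from $S$ to $S'$ with shape in
$\Gamma$. By Proposition \ref{prop:pure}, the labels not on side $1$ occupy the
same set of points at the bottom and at the top. All labels move weakly in one
direction, so these labels do not move at all. Hence $S_2=S_2'$. The conditions
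on the remaining labels do not involve side $2$. Nor do their weights, except for
the factors $w(A,B)$ or $w(B,A)$ acquired when a label $A$ of side $1$ passes a
label $B$ of side $2$.

Now rescale the basis, replacing $v_S$ by
\[
\Bigl(\prod_{x(SA)<x(SB)}w(B,A)\Bigr)v_S ,
\]
where $A$ is on side $1$ and $B$ on side $2$. By \eqref{eq:round}, a passage of
$A$ from the left to the right of $B$ now contributes $\pm\Phi(A,B)$, and the
opposite passage contributes $1$. So the passages contribute
$\pm\Pi_1(S')/\Pi_1(S)$ in total if $C$ moves to the right, and $1$ if it moves
to the left. For a diagram on side $2$, they contribute $1$ if it moves to the
right and $\pm\Pi_2(S)/\Pi_2(S')$ if it moves to the left. The signs are
determined by the residues of the strands which cross, so they depend only on the
diagram.

By Proposition \ref{prop:cancel}, a generator on side $1$ therefore acts as
$\pm M_1\otimes1_{\sigma_2}$, where $\sigma_2$ records its vertical strands on
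side $2$. The operator $M_1$ depends neither on $\sigma_2$ nor on $\gamma_2$.
Taking $\sigma_2=\gamma_2=\mu$, we see that $M_1$ is the corresponding generator
of $\cA_{\Gamma_1}$, in the rescaled basis. Every generator of $\cA_{\Gamma_1}$
occurs with every $\sigma_2$. The same holds for side $2$, and we obtain the
isomorphism.

The crossings of a strand with a strand of the other side, ghosts included, have
total degree equal to half the degree of the corresponding $\Phi(A,B)$. So for a
step $T$ on side $j$, the crossings with the other side contribute
$\frac12\deg\Pi_j(T)$ to the degree of $C_T$. This depends only on $T_j$, and
hence the isomorphism is graded.

The cell module of $\cA_\Gamma$ of shape $\gamma$ is the lattice in
$1_\Gamma V(\gamma)$ generated by the basis vector of the identity tableau. It
therefore corresponds to the tensor product of the cell modules of shapes
$\gamma_1$ and $\gamma_2$. Over $F$ the same is true of their heads, which are
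absolutely simple. The remaining assertions follow from \ref{p:subquotient} and
the K\"unneth formula.
\end{proof}

\begin{cor}
Suppose that $|\lambda\setminus\mu|<e$; for instance, let $e>n$. Then
$[W^\lambda:L^\mu]=0$ unless $\mu$ is below $\lambda$ in the linkage order. If it
is, then \eqref{eq:main} holds for every set of nodes along which the linkage
interval splits.
\end{cor}

\begin{proof}
A non-zero decomposition number requires $\cT(\lambda,\mu)\ne\emptyset$. No
diagonal is saturated, so the first assertion follows from \eqref{eq:long} and
Lemmas \ref{lem:steps} and \ref{lem:chain}. The second is case (B) of the
theorem.
\end{proof}

\begin{cor}
For any $e\ge2$, formula \eqref{eq:main} holds whenever the dominance interval
splits along a union of components. In particular \eqref{eq:sawada} holds.
\end{cor}

\begin{proof}
Condition (N) is empty here, so case (A) applies. Suppose that
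$|\lambda^{(k)}|=|\mu^{(k)}|$ for all $k$. Then $\lambda\succeq\mu$ if and only if
this holds in each component; if it fails, both sides of \eqref{eq:sawada} are
zero. If it holds, the flux vanishes between the components, and the interval
splits along each of them. When only the $k$-th component varies, no strand of a
step leaves it, and the state sums are those for $r=1$.
\end{proof}

\para\label{p:example}
We end with an example. Let $e=\infty$, $(s_1,\dots,s_5)=(2,5,2,5,4)$, and
\[
\lambda=\bigl((1),(1^5),(3,1),\emptyset,\emptyset\bigr),\qquad
\mu=\bigl(\emptyset,\emptyset,(2,2),(1^5),(1)\bigr).
\]
In either order the interval has eight elements. They are obtained from $\lambda$
by performing any subset of three moves: a node of residue $2$ from component $1$
to component $3$, a node of residue $4$ from component $3$ to component $5$, and
the column $(1^5)$ from component $2$ to component $4$.

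Every boundary between components is crossed, there is no diagonal cut, and the
five consecutive residues $1,\dots,5$ all move. The first two moves share a
component, and the column passes over both of them there. So the theorems of
\cite{Sa,SW,BS1,BS2} do not apply. Theorem \ref{thm:main}, used twice, expresses
$\cA_\Gamma$ as a tensor product of three algebras, one for each move.

\end{document}
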